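\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Universal Threshold for the Modulational Instability of
Partially Incoherent Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The suppression of the modulational instability by partial incoherence
is analyzed, within the Wigner-Moyal equation, for an arbitrary spectrum
and an arbitrary local focusing nonlinearity. It is shown that a uniform
beam is linearly stable exactly when a Cauchy transform of its spectrum
defines a conformal map, and that every stable spectrum is majorized by
a semicircle. This gives the best possible thresholds in terms of the
rms spectral width, the coherence length and, in two transverse
dimensions, the power per coherence area. Beyond these thresholds every
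spectrum is unstable, and explicit lower bounds on the growth rate hold.
The optimal spectrum coincides with the local spectrum of the incoherent
Kerr solitons of geometrical optics.
\end{abstract}

\maketitle

A uniform coherent beam in a focusing medium is subject to the
modulational instability (MI) at any intensity. For partially incoherent
light in a slowly responding medium, the MI can acquire a threshold, as
predicted in Ref.\ \cite{Soljacic} and observed in Ref.\ \cite{Kip}.
Hall \emph{et al.}\ \cite{Hall} traced this effect to a Landau-like
damping contained in the Wigner-Moyal equation, and obtained the
threshold for a Lorentzian spectrum. The same equation describes random
ocean waves \cite{Alber}. Subsequent work has followed three lines:
(i) solutions for particular spectra, which show that the shape is
decisive, a rectangular spectrum being unstable however wide it is
\cite{Anderson}; (ii) numerical stability boundaries for families of
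ocean spectra \cite{Ribal}; and (iii) a Penrose-type criterion, which
tests a given spectrum at every wave number and implies linear Landau
damping \cite{AAPS} and long-time nonlinear bounds
\cite{Athanassoulis}. In all of these the spectrum is prescribed. They
leave open how much intensity a given degree of incoherence can
stabilize, and which spectrum does so best.

Here we answer both questions by relating the MI to the theory of
univalent (one-to-one analytic) functions. The function involved is
familiar from the Benney equations \cite{Benney}, and the instabilities
of finitely many coupled plane waves have been read off from pairs of
Lax eigenvalues with a real difference \cite{DLS}. Univalent functions
of this form are the subject of chordal Loewner theory \cite{Bauer}. Our
main estimate adapts Beurling's projection method \cite{Ahlfors} and is
a half-plane counterpart of Baernstein's theorem on integral means
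\cite{Baernstein}. Two of its corollaries have known analogues outside
wave theory, namely the height bound for half-plane capacity \cite{LLN}
and the fourth-moment inequality of monotone probability
\cite{Arizmendi}. What is new, to our knowledge, is the equivalence of
stability and univalence, its quantitative form, and the thresholds and
gain bounds that follow.

The article proceeds as follows. We first show that the maximal growth
rate of the MI determines a half-plane in which the function in question
is univalent. From this we derive a concentration inequality that is
valid for every spectrum, stable or not. It implies the optimal
thresholds in one dimension (1D) and a lower bound on the gain. We then
obtain the critical power per coherence area in 2D and treat the 3D
case. Finally, the results are applied to the BGK-type solitons of
Ref.\ \cite{Hall}.

The model is the $s$-dimensional nonlinear Schr\"odinger equation
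   \begin{equation}
   i\frac{\partial\psi}{\partial t}+\frac{\beta}{2}\nabla^2\psi
   +\kappa G(I)\psi=0,\qquad I=\langle|\psi|^2\rangle ,
   \end{equation}
in which the medium responds to the ensemble-averaged intensity. The
Wigner function $\rho(\mathbf p,t,\mathbf r)$, normalized by
$\int\rho\,d^s\mathbf p=I$, then obeys \cite{Hall}
   \begin{equation}
   \label{e:wm}
   \frac{\partial\rho}{\partial t}
   +\beta\mathbf p\cdot\frac{\partial\rho}{\partial\mathbf r}
   +2\kappa G(I)\sin\!\left(\frac12
   \frac{\overleftarrow\partial}{\partial\mathbf r}\cdot
   \frac{\overrightarrow\partial}{\partial\mathbf p}\right)\rho=0 .
   \end{equation}
We consider a uniform beam with spectrum $\rho_0(\mathbf p)\ge0$ and
intensity $I_0$. No smoothness or symmetry is assumed, and $\rho_0$ may
be any finite positive measure. We take $\beta>0$, which can be arranged
by complex conjugation, and a focusing medium:
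   \begin{equation}
   g=\kappa G'(I_0)/\beta>0,\qquad a=gI_0 .
   \end{equation}
The coherence function is
$\mu(\mathbf r)=I_0^{-1}\int e^{i\mathbf p\cdot\mathbf r}\rho_0\,
d^s\mathbf p$.

For a perturbation proportional to
$\exp[i(K\mathbf e\cdot\mathbf r-\Omega t)]$, with $\mathbf e$ a unit
vector, only the projection $f(p)$ of $\rho_0$ on the direction
$\mathbf e$ matters. Linearization of Eq.\ \eqref{e:wm} gives
   \begin{equation}
   1+g\int\frac{f(p+K/2)-f(p-K/2)}{K(p-w)}\,dp=0,
   \end{equation}
where $w=\Omega/\beta K$. Shifting the integration variable in each term
and writing $z_{1,2}=w\pm K/2$, we obtain
   \begin{equation}
   \label{e:D}
   D(w,K)\equiv1+g\int\frac{f(p)\,dp}{(p-z_1)(p-z_2)}=0 .
   \end{equation}
The maximal growth rate $\Gamma$ is the supremum of $\beta|K|\im w$ over
all directions, all real $K\neq0$, and all roots with $\im w>0$. If
there are no such roots, we set $\Gamma=0$ and call the beam stable. For
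real $K$, the product $|p-z_1||p-z_2|$ is at least twice the area of the
triangle with vertices $p$, $z_1$, $z_2$, i.e., at least $|K|\im w$.
Hence $\Gamma\le\beta a$, which is the coherent value.

We now introduce, for $\im z>0$, the function
   \begin{equation}
   \label{e:Phi}
   \Phi(z)=z+m(z),\qquad m(z)=g\int\frac{f(p)\,dp}{p-z}.
   \end{equation}
Note that $\im m>0$ and $|m|\le a/\im z$. Moreover, $m$ and $m'$ tend to
zero at infinity in every half-plane $\im z\ge\delta>0$. The dispersion
function is a divided difference,
   \begin{equation}
   \label{e:divided}
   D=\frac{\Phi(z_1)-\Phi(z_2)}{z_1-z_2},
   \end{equation}
so an unstable mode is a pair of points at the same height that have the
same image. We will show that such horizontal pairs control all others:
\emph{for every spectrum and direction, $\Phi$ is univalent in the
half-plane $\im z>b_*$, where}
   \begin{equation}
   \label{e:bstar}
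   b_*=\left(4\Gamma/\pi\beta\right)^{1/2}.
   \end{equation}

To prove this, we fix $b>b_*$ and allow $K$ to be complex, keeping
$\im z_{1,2}>0$. As a comparison function we take
   \begin{equation}
   U(K)=\frac12\re\sqrt{b^2-K^2}
   +\frac{b^2}{2}\re\frac{\arcsin(K/b)}{K},
   \end{equation}
with principal branches. It is continuous in the $K$ plane and harmonic
except on the two cuts where $K$ is real and $|K|\ge b$. On the cuts,
   \begin{equation}
   \label{e:cuts}
   U=\frac{\pi b^2}{4|K|}\ge\frac{\Gamma}{\beta|K|}.
   \end{equation}
Between the cuts, $K=b\sin\theta$ and
$U=(b/2)(\cos\theta+\theta/\sin\theta)$. This is at most $b$, because
$2\sin\theta-\sin\theta\cos\theta-\theta$ has the derivative
$2\cos\theta\,(1-\cos\theta)\ge0$ for $|\theta|\le\pi/2$. Thus
$0\le U\le b$ on the whole real axis. The function $U-|\im K|/2$ is
harmonic above and below this axis and vanishes at infinity, so the
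maximum principle gives
   \begin{equation}
   \label{e:Ubound}
   0\le U(K)-|\im K|/2\le b .
   \end{equation}

Suppose that $\im w-U(K)=\delta>0$ at some root of $D$. All roots with
$\im w-U\ge\delta$ have $\im z_{1,2}\ge\delta$, by Eq.\
\eqref{e:Ubound}. They form a compact set, since
$|K|=|m(z_1)-m(z_2)|\le2a/\delta$ and, for such $K$, $D\to1$ uniformly
as $|w|\to\infty$. Consequently, $\im w-U$ attains a maximum $M>0$ on
the set of roots. Let $(w_0,K_0)$ be any point of maximum. By Eq.\
\eqref{e:cuts} and the definition of $\Gamma$, the point $K_0$ does not
lie on the cuts. For $K$ near $K_0$, the arithmetic mean
$w_{\rm av}(K)$ of the roots near $w_0$, counted with multiplicity, is
analytic in $K$ by the argument principle. The harmonic function
$\im w_{\rm av}-U$ is at most $M$ and equals $M$ at $K_0$. It is
therefore constant, and each of these roots attains the maximum. The set
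of $K$ at which the maximum is attained is then nonempty, open, and
compact, which is impossible.

Hence $\im w\le U(K)$ at every root, and by Eq.\ \eqref{e:Ubound} the
lower of the two points $z_{1,2}$ has the height
$\im w-|\im K|/2\le b$. Letting $b\to b_*$ proves the assertion. Taking
$\Gamma=0$, and using Eq.\ \eqref{e:divided} for the converse, we find
in particular that \emph{the beam is stable if and only if $\Phi$ is
univalent in the upper half-plane for every direction $\mathbf e$}.

We next show that univalence limits the concentration of the spectrum.
For $b>b_*$, let $\Phi_b(z)=z+m(z+ib)$, which is analytic and univalent
in a neighborhood of the closed upper half-plane. On the real axis we
write $\Phi_b=X_b+iY_b$, where
   \begin{equation}
   \label{e:Yb}
   Y_b(p)=g\int\frac{b\,f(q)\,dq}{(p-q)^2+b^2},\qquad
   \int Y_b\,dp=\pi a .
   \end{equation}
Thus $Y_b/\pi g$ is the spectrum broadened by a Lorentzian of width $b$.
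It is continuous and vanishes at infinity. For every $h$ with
$0<h\le h_{\max}\equiv\max Y_b$, there is therefore a real point whose
image $\lambda$ has $\im\lambda=h$. By univalence, $\Phi_b$ does not take
the value $\lambda$ in the open half-plane, so that
   \begin{equation}
   u(z)=\ln\left|\frac{\Phi_b(z)-\lambda^*}{\Phi_b(z)-\lambda}\right|
   \end{equation}
is positive and harmonic there. It vanishes at infinity and is continuous
up to the real axis, apart from one logarithmic singularity. Hence it is
the Poisson integral of its boundary values, and
$\int u\,dp=\lim_{y\to\infty}\pi y\,u(iy)=2\pi h$. On the real axis,
   \begin{equation}
   u=\frac12\ln\left[1+\frac{4hY_b}{(X_b-\re\lambda)^2+(Y_b-h)^2}\right].
   \end{equation}
Dropping the first term of the denominator can only increase $u$, and we
obtain
   \begin{equation}
   \label{e:proj}
   2\pi h\le\int\ln\left|\frac{Y_b+h}{Y_b-h}\right|dp,
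   \qquad 0<h\le h_{\max}.
   \end{equation}

We average this inequality over $h$ by means of the identity
   \begin{equation}
   \label{e:id1}
   \frac1\pi\int_0^\tau\!\ln\left|\frac{Y+h}{Y-h}\right|
   \frac{h\,dh}{\sqrt{\tau^2-h^2}}=Y-\sqrt{(Y^2-\tau^2)_+},
   \end{equation}
where $x_+=\max(x,0)$. After an integration by parts, the left side is
the standard principal-value integral
$\pi^{-1}\int_{-\tau}^{\tau}\sqrt{\tau^2-h^2}\,dh/(Y-h)$. The same
weight turns the left side of Eq.\ \eqref{e:proj} into $\pi\tau^2/2$.
Using Eq.\ \eqref{e:Yb}, we find for $\tau\le h_{\max}$ that
$\int\sqrt{(Y_b^2-\tau^2)_+}\,dp\le\pi a-\pi\tau^2/2$. The choice
$\tau=h_{\max}$ gives $h_{\max}^2\le2a$, and for larger $\tau$ the
integral vanishes. For all $\tau\ge0$ we therefore have
   \begin{equation}
   \label{e:tau}
   \int\sqrt{(Y_b^2-\tau^2)_+}\,dp\le\frac\pi2\,(2a-\tau^2)_+ .
   \end{equation}
The right side is exactly the value that the integral takes for the
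semicircle
   \begin{equation}
   Y_s(p)=\sqrt{(p_s^2-p^2)_+},\qquad p_s=\sqrt{2a}.
   \end{equation}
We also need the Abel-type formula
   \begin{equation}
   \label{e:id2}
   (Y-h)_+=\frac{2h}{\pi}\int_h^\infty
   \frac{\sqrt{(Y^2-\tau^2)_+}}{\tau\sqrt{\tau^2-h^2}}\,d\tau ,
   \end{equation}
which is elementary in the variable $\tau^2$. Since its weight is
positive, Eq.\ \eqref{e:tau} implies
$\int(Y_b-h)_+\,dp\le\int(Y_s-h)_+\,dp$.

It remains to let $b\to b_*$. If $b_*>0$, then $Y_b$ converges pointwise
to $Y\equiv Y_{b_*}$. If $b_*=0$, the uniform bound $Y_b\le p_s$ shows
that $f$ is a bounded function, and $Y_b$ converges almost everywhere to
$Y\equiv\pi gf$. Fatou's lemma then gives the main result:
\emph{for every spectrum and direction,}
   \begin{equation}
   \label{e:main}
   \int(Y-h)_+\,dp\le\int(Y_s-h)_+\,dp\qquad(h\ge0),
   \end{equation}
\emph{with equality at $h=0$. Thus a stable spectrum is majorized by the
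semicircle $Y_s/\pi g$, and an unstable one becomes so after Lorentzian
broadening by $b_*$.} Choosing $h=Y_s(l)$, we also obtain, for any origin
of $p$ and any $l>0$,
   \begin{equation}
   \label{e:interval}
   \int_{-l}^{l}Y\,dp\le2lh+\int(Y-h)_+\,dp\le\int_{-l}^{l}Y_s\,dp .
   \end{equation}

To obtain the thresholds, we consider a stable beam, so that
$Y=\pi gf$. Let $\sigma$ be the rms width of $f$, with the origin at the
centroid, and let $\ell_c=\int|\mu(r\mathbf e)|^2dr$ be the coherence
length. We have
   \begin{align}
   \pi a\sigma^2&=\int_0^\infty2l\left(\pi a-\int_{-l}^lY\,dp\right)dl,\\
   \ell_c&=\frac{2}{\pi a^2}\int Y^2\,dp ,
   \end{align}
where $Y^2=2\int_0^\infty(Y-h)_+\,dh$. By Eqs.\ \eqref{e:main} and
\eqref{e:interval}, the semicircle has the smallest width, the largest
coherence length, and the highest peak. Evaluating these for $Y_s$, we
conclude that \emph{every stable beam satisfies}
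   \begin{equation}
   \label{e:thresholds}
   a\le2\sigma^2,\qquad a\ell_c^2\le\frac{512}{9\pi^2},\qquad
   \pi gf\le\sqrt{2a}.
   \end{equation}
Equality in the first relation forces equality in Eq.\
\eqref{e:interval} for all $l$. Then $Y\ge Y_s(l)$ for $|p|<l$ and
$Y\le Y_s(l)$ for $|p|>l$, almost everywhere, which means that $Y=Y_s$.

None of the constants in Eq.\ \eqref{e:thresholds} can be improved. For
the spectrum $f=(2I_0/\pi R^2)\sqrt{(R^2-p^2)_+}$, which has
$\sigma=R/2$, Eq.\ \eqref{e:Phi} gives
   \begin{equation}
   \label{e:semi}
   \Phi=(1-\eta)z+\eta\sqrt{z^2-R^2},\qquad\eta=2a/R^2 .
   \end{equation}
The derivative of the square root is $(1-R^2/z^2)^{-1/2}$, which has a
positive real part in the upper half-plane. For $\eta\le1$ we thus have
$\re\Phi'>0$. Since $D$ is the average of $\Phi'$ over the segment from
$z_2$ to $z_1$, it cannot vanish. The semicircle is therefore stable up
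to and including $\eta=1$, where all three bounds are attained.

For comparison, the threshold $a=p_0^2$ of Ref.\ \cite{Hall}, for
$\mu=\exp(-p_0|r|)$, corresponds to $a\ell_c^2=1$. The Gaussian
threshold $a=\sigma^2$ corresponds to $a\ell_c^2=\pi$. At a given
coherence length, the semicircle thus carries
$512/9\pi^2\approx5.76$ times the Kerr intensity allowed by the
Lorentzian, and no spectrum carries more. In ocean-wave terms, no
unidirectional spectrum is stable if the Benjamin-Feir index
$\sqrt a/\sigma$ exceeds $\sqrt2$. These bounds require the full
Wigner-Moyal equation. The geometrical optics limit $K\to0$ only tests
whether $\Phi'\ne0$, and a rectangular spectrum passes that test up to
$a=3\sigma^2$.

Above the threshold, Eq.\ \eqref{e:interval} bounds the gain from below.
Multiplying it by $2l$ and integrating over $0<l<p_s$, we get
$\int\chi Y\,dp\le\frac34\pi ap_s^2$, where $\chi=(p_s^2-p^2)_+$. The
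Lorentzian broadening can be transferred from $f$ to $\chi$. The
broadened function $\chi_b$ is harmonic in $(p,b)$, and
$-\partial\chi_b/\partial b$ is the Poisson integral of
   \begin{equation}
   \frac1\pi\,{\rm P}\!\!\int\frac{\chi'(q)\,dq}{p-q}
   =\frac{4p_s}{\pi}-\frac{2p}{\pi}\ln\left|\frac{p+p_s}{p-p_s}\right|
   \le\frac{4p_s}{\pi}.
   \end{equation}
Hence $\chi_b\ge p_s^2-p^2-4p_sb/\pi$, and averaging over the spectrum
gives $p_s^2-\sigma^2-4p_sb_*/\pi\le\frac34p_s^2$. With Eq.\
\eqref{e:bstar}, we find that \emph{every spectrum with $a>2\sigma^2$
has}
   \begin{equation}
   \label{e:gain}
   \frac{\pi^3}{512}\left(1-\frac{2\sigma^2}{a}\right)^2
   \le\frac{\Gamma}{\beta a}\le1 .
   \end{equation}

The first bound in Eq.\ \eqref{e:thresholds} also restricts the
nonlinear stage. Consider a smooth, spatially periodic solution in a 1D
Kerr medium. Let $\sigma(t)$ be the width of the spatially averaged
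spectrum, and let $S(t)$ be the spatial variance of $I/I_0$, with $I_0$
the mean intensity. Conservation of power, momentum, and energy makes
$\sigma^2-aS$ constant. Whenever the averaged spectrum is a stable one,
we must therefore have $S(t)\ge S(0)+\frac12-\sigma^2(0)/a$. A beam above
the threshold cannot relax to a state that is both uniform and stable.

Note that the universal bounds hold even for spectral shapes that have
no single threshold. To construct such a shape, take a smooth simple
curve in the closed upper half-plane that coincides with the real axis
outside a bounded interval. The conformal map $\Phi=z+O(1/z)$ of the
half-plane onto the region above the curve has the form \eqref{e:Phi}
with $f=\im\Phi/\pi g$ on the real axis, so this $f$ is stable. Let the
curve curl over like a breaking wave, so that its tangent angle exceeds
$\pi$ somewhere. This angle is the boundary value of $\arg\Phi'$, which
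vanishes at infinity. Hence $\Phi'(z_0)=-c<0$ at some interior point
$z_0$. If the intensity in a Kerr medium is now \emph{reduced} by the
factor $1+c$, the new function $z+m(z)/(1+c)$ has a critical point at
$z_0$, and the beam is unstable.

We now turn to beams in more than one dimension. In terms of the
coherence function,
   \begin{equation}
   \label{e:mprime}
   m'(z)=-a\int_0^\infty r\,\mu^*(r\mathbf e)\,e^{izr}dr .
   \end{equation}
We evaluate the integral of $|m'|^2$ over the half-plane $\im z>b>b_*$
in two ways, as in the classical area theorem \cite{Ahlfors}. Parseval's
theorem and Green's formula give, respectively, the two sides of
   \begin{equation}
   \pi a^2\!\int_0^\infty\! r|\mu(r\mathbf e)|^2e^{-2br}dr
   =\int Y_b\,(1-X_b')\,dp .
   \end{equation}
The right side equals $\pi a-\int Y_b\,dX_b$. By univalence, the curve
$X_b+iY_b$ is simple. It lies above the real axis and is a graph for
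large $|p|$. Thus $\int Y_b\,dX_b$ is the area beneath it, which is
positive. Letting $b\to b_*$, we obtain for every spectrum and direction
   \begin{equation}
   \label{e:area}
   a\int_0^\infty r|\mu(r\mathbf e)|^2e^{-2b_*r}dr\le1 .
   \end{equation}
The necessary condition for stability is therefore
$a\int_0^\infty r|\mu|^2dr\le1$. It differs only in the power of $|\mu|$
from the usual sufficient condition $a\int_0^\infty r|\mu|\,dr\le1$
(cf.\ \cite{MV}), which makes $\re\Phi'>0$ by Eq.\ \eqref{e:mprime}. For
$\mu\ge0$ the latter is also necessary, since otherwise $\Phi'$ has a
zero on the imaginary axis. This gives the Lorentzian and Gaussian
thresholds quoted above.

In 2D, we integrate Eq.\ \eqref{e:area} over the directions and
introduce the coherence area $A_c=\int|\mu|^2d^2\mathbf r$. It follows
that \emph{a beam with two transverse dimensions can be stable only if
its power per coherence area satisfies}
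   \begin{equation}
   \label{e:power}
   I_0A_c\le\frac{2\pi\beta}{\kappa G'(I_0)} .
   \end{equation}
When this fails, Eq.\ \eqref{e:area} gives a lower bound on $b_*$, and
hence on $\Gamma$, directly from the measured coherence function. The
bound \eqref{e:power} is attained by a spectrum that is constant on a
disc of radius $R$. Its projections are the semicircles of Eq.\
\eqref{e:semi}, so it is stable for $a\le R^2/2$, and it has
$A_c=4\pi/R^2$. At threshold, a Gaussian spectrum carries only half of
the critical power.

In 3D, the spectrum $\rho_0=(I_0/\pi^2R^2)(R^2-p^2)^{-1/2}$ for
$|\mathbf p|<R$ again has semicircular projections. The condition
$a\le2\sigma^2$, imposed in every direction, is thus the best possible
one for $s=1$, $2$, and $3$. This 3D spectrum is not square integrable,
so its coherence volume is infinite. Consequently, Eq.\ \eqref{e:power}
has no analogue in three dimensions.

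As a last application, we examine the stationary BGK-type structures
\cite{BGK} that were constructed in Ref.\ \cite{Hall}, in the geometrical
optics limit, for any nonlinearity. Let $V=\kappa G(I)/\beta$, and let
$I=F(V)$ be the inverse function, assumed twice continuously
differentiable with $F(0)=0$ and $F'>0$. After an integration by parts,
the Wigner function found there reads
   \begin{equation}
   \label{e:bgk}
   \rho_s=\frac1\pi\int_{0^-}^{V}\sqrt{(2V-2v-p^2)_+}\;dF'(v),
   \end{equation}
where $dF'$ includes a jump $F'(0)$ at $v=0$. At each point of the
structure, we regard $\rho_s$ as the spectrum of a uniform beam, for
which $g=1/F'(V)$. In a Kerr medium only the jump contributes, and
$\rho_s$ is exactly the optimal spectrum $Y_s/\pi g$. In general,
   \begin{equation}
   \Phi(z)=\frac{1}{F'(V)}\int_{0^-}^V\sqrt{z^2-2(V-v)}\;dF'(v).
   \end{equation}
If $V$ is a concave function of $I$, as in the usual saturable media,
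then $dF'\ge0$ and $\re\Phi'>0$, so the local spectrum is stable
everywhere. On the other hand, Eq.\ \eqref{e:bgk} gives
$I\sigma^2=\int_0^VF\,dv$ and $a=F(V)/F'(V)$, whence
   \begin{equation}
   a-2\sigma^2=\frac{2\int_0^VF(v)\,[F'(v)-F'(V)]\,dv}{F(V)F'(V)} .
   \end{equation}
This is positive if $V$ is a strictly convex function of $I$. The local
spectrum is then unstable wherever $I>0$, with the gain \eqref{e:gain}.
The Kerr law thus separates the two cases. This statement concerns the
local spectra, and does not decide the stability of the structure as a
whole.

In conclusion, we have determined the limit of the Landau-like
suppression of the modulational instability over all spectra and all
local focusing nonlinearities. Linear stability is equivalent to the
univalence of the function \eqref{e:Phi}, and every stable spectrum is
majorized by a semicircle. The resulting thresholds
\eqref{e:thresholds} and \eqref{e:power} are attained, by the semicircle
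in 1D and by the uniform disc in 2D, and they are the best conditions
that can be stated in terms of the respective measures of coherence.
They are necessary conditions, since a poorly shaped spectrum can be
unstable well below them. The lower bound \eqref{e:gain} on the growth
rate holds for every spectrum above the threshold, but its constant and
exponent are not claimed to be optimal.

\end{document}
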